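\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Inn}{{\operatorname{Inn}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Br}{{\operatorname{Br}}}
\newcommand{\id}{{\operatorname{id}}}

\let\la=\lambda
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[The Projective Height Zero Conjecture]
 {A direct approach to the\\ Projective Height Zero Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reduce the Projective Height Zero Conjecture for a block to Brauer's
conjecture for its central quotient, using only a fixed point count and a
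successive approximation. This proves the main theorem of Malle and Navarro on
their conjecture without any case analysis.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix a prime $p$ and a $p$-block $B$ of a finite group $G$, with defect group
$D$. Let $Z$ be a central $p$-subgroup of $G$, so that $Z\le D$, and let
$\la\in\Irr(Z)$. We write $\Irr(B|\la)$ for the set of irreducible characters
of $B$ lying over $\la$, and $\Irr_0(B|\la)$ for those of height zero among
them. Malle and Navarro \cite{MN} put forward the following extension of
Brauer's Height Zero Conjecture.

\begin{conjA}
 The equality $\Irr(B|\la)=\Irr_0(B|\la)$ holds if and only if $\la$ extends
 to $D$ and $D/Z$ is abelian.
\end{conjA}

Our aim is a simple proof of their main result. We state it in a slightly
stronger form, as part~(c) in \cite{MN} only excludes minimal counterexamples.

\begin{thmB}
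 \leavevmode
 \begin{enumerate}
  \item[\rm(a)] Every block satisfies the ``if'' half of Conjecture~A.
  \item[\rm(b)] Both halves hold when $G$ is $p$-solvable or $B$ is nilpotent.
  \item[\rm(c)] Both halves hold when $G$ is quasi-simple.
 \end{enumerate}
\end{thmB}

For $Z=1$ these are known cases of Brauer's conjecture
\cite{KM13,GW,BP,KM17}, which we quote, as the earlier proofs do. The problem
is to pass from there to arbitrary $Z$ and $\la$. This is achieved for all
blocks at once by the next statement.

\begin{thmC}
 The set $\Irr(B|\la)$ is non-empty. If $\la$ does not extend to $D$, it
 contains no character of height zero. If $\la$ extends to $D$, there is a
 height preserving bijection $\Irr(B|1_Z)\rightarrow\Irr(B|\la)$.
\end{thmC}

In \cite{MN} the quasi-simple groups are treated family by family, by means of
spin characters, Lusztig series and computer calculations. The shortest proof
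we know of is due to Sambale \cite{Sa}, who showed that Brauer's conjecture
implies Conjecture~A. The idea of twisting by a fusion-stable linear character
of $D$, which we keep, is his, and Theorem~C is implicit in his argument (see
also Kessar--Linckelmann \cite{KL}). His note is a brief deduction from three
substantial results: Murai's extension theorem \cite{Mu}, a lemma on focal
subgroups from the transfer theory of fusion systems \cite{DGMP}, and the
Brou\'e--Puig $*$-construction \cite{BPa}.

The simplification offered here is that none of the three is required. In
their place come a trace computation, a count of fixed points on $D$-sets, and
a successive approximation, all given in full. In particular the proof of
Theorem~C needs no characteristic bisets, no focal or hyperfocal subgroups and
no generalised decomposition numbers. The statements of the three lemmas are
known, and their sources, as well as those of the methods, are indicated as we
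go along.
\medskip

Theorem~C is proved in Section~\ref{sec:heights}, and Theorem~B is read off
from it in Section~\ref{sec:cases}.

\section{Heights over a central character} \label{sec:heights}

Let $\cO$ be a complete discrete valuation ring with maximal ideal $\pi\cO$,
algebraically closed residue field $k$ of characteristic~$p$, and field of
fractions $K$ of characteristic~$0$, large enough for all groups that occur.
We regard $B$ as a block algebra of $\cO G$. Choose a source idempotent $i$,
that is, a primitive idempotent of $B^D$ whose image $\Br_D(i)$ under the
Brauer homomorphism is non-zero, and put $A=iBi$.

For $Q\le D$ the idempotent $\Br_Q(i)$ lies in a single block $e_Q$ of
$kC_G(Q)$. A \emph{morphism} $Q\to D$ is a map $u\mapsto gug^{-1}$ with
$g\in G$, ${}^gQ\le D$ and ${}^ge_Q=e_{{}^gQ}$. The morphisms form the fusion
system $\cF$ of $B$. We use three textbook facts. The first two are
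Sylow-type theorems for blocks \cite[Thm.~IV.3.2 and Lemma~I.2.6(c)]{AKO}; for
the third see \cite[Thm.~8.7.1]{Li18}.
\begin{enumerate}
 \item[(F1)] $\Aut_\cF(D)/\Inn(D)\cong N_G(D,e_D)/DC_G(D)$ is a $p'$-group.
 \item[(F2)] Each $\cF$-conjugacy class of subgroups of $D$ has a member $R$
  such that every member $Q$ is mapped onto $R$ by a morphism $N_D(Q)\to D$.
 \item[(F3)] $A$ has an $\cO$-basis $Y$ with $DYD=Y$. If $uy=yv$ with
  $y\in Y$ and $u,v\in D$, then $u$ and $v$ are $\cF$-conjugate.
\end{enumerate}
Since $Z$ is central we have $e_{QZ}=e_Q$. Hence every morphism $Q\to D$
extends to a morphism $QZ\to D$ fixing $Z$ pointwise. We call a class function
on $D$ \emph{stable} if it takes equal values on $\cF$-conjugate elements.

\subsection{Reading off heights}
The first lemma goes back to Picaronny and Puig \cite{PP}.

\begin{lem}   \label{lem:trace}
 The element $c=\sum_{gD\in G/D}gig^{-1}$ is a unit of $Z(B)$. If
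 $\chi\in\Irr(B)$ has height $h$, then $\chi(i)$ is a positive integer with
 $p$-part $p^h$.
\end{lem}

\begin{proof}
By Brauer's extended first main theorem, $e_D$ has a unique simple module $S$,
and $S$ is projective for $H=C_G(D)/Z(D)$. Now $\Br_D(c)$ is the sum of the
primitive idempotents ${}^g\Br_D(i)$ with $gD\in N_G(D)/D$. Such a term acts on
$S$ with rank~$1$ if $g$ fixes $e_D$, and as zero otherwise. Summing a rank~$1$
idempotent over $H$ gives the non-zero scalar $|H|/\dim S$, as one sees by
lifting to $\cO$ and taking traces. So by (F1), $\Br_D(c)$ acts on $S$ as a
non-zero scalar. As $Z(B)$ is local, $c$ is a unit. Therefore
$|G:D|\chi(i)/\chi(1)=\chi(c)/\chi(1)$ is a unit of $\cO$, which gives the
second claim.
\end{proof}

\subsection{A stable extension}
The next lemma also follows from \cite[Lemma~4.3]{DGMP}. The device of adding
orbits to equalise fixed point numbers is taken from Broto--Levi--Oliver
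\cite[\S5]{BLO} and Reeh \cite{Re}.

\begin{lem}   \label{lem:stable}
 If $D=T\times Z$ for some subgroup $T$, then $\la$ extends to a stable linear
 character of $D$.
\end{lem}

\begin{proof}
Morphisms defined on $T$ extend to $TZ=D$. So the $\cF$-conjugates
$T_1,\ldots,T_m$ of $T$ are normal complements to $Z$ and form one orbit under
$\Aut_\cF(D)$. By (F1), $m$ is prime to~$p$. We construct a virtual $D$-set
$$X=D/T_1+\cdots+D/T_m+\sum_{|Q|<|T|}n_Q\,D/Q\qquad(n_Q\in\mathbb{Z})$$
whose fixed point numbers $|X^Q|$ are constant on each $\cF$-class of
subgroups. For subgroups of order at least $|T|$ this holds whatever the $n_Q$
are. Start with all $n_Q=0$ and treat the remaining classes by decreasing order
of their members. Let $Q$ lie in the current class, and let $R$ and
$\varphi:N=N_D(Q)\to D$ be as in (F2). The orbit counting lemma, for $N/Q$
acting on $X^Q$ and for $\varphi(N)/R$ acting on $X^R$, gives
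$$\sum_{uQ\in N/Q}|X^{\langle Q,u\rangle}|\ \equiv\ 0\ \equiv
  \sum_{uQ\in N/Q}|X^{\varphi(\langle Q,u\rangle)}|\pmod{|N:Q|}.$$
The terms with $u\notin Q$ already agree, so $|X^Q|\equiv|X^R|$ modulo
$|N:Q|$. Adding $D/Q$ to $X$ raises the fixed point number of each
$D$-conjugate of $Q$ by $|N:Q|$, and affects no other subgroup of order at
least $|Q|$. So we can choose $n_Q$, for one $Q$ in each $D$-class, to achieve
$|X^Q|=|X^R|$. This completes the construction.

The permutation character $\theta$ of $X$ is stable. Since morphisms extend
over $Z$, so is the part of $\theta$ lying over $\la$, which is the generalised
character
$$\eta(u)=\frac1{|Z|}\sum_{z\in Z}\theta(uz)\la(z)^{-1}.$$
An orbit $D/Q$ contributes $|D:QZ|$ to $\eta(1)$ if $\la$ is trivial on
$Q\cap Z$, and $0$ otherwise. Hence $\eta(1)\equiv m\not\equiv0\pmod p$. The
linear character $\det\eta$ is stable, because its value at $u$ is determined
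by the values of $\eta$ on the powers of $u$. It restricts to $\la^{\eta(1)}$
on $Z$, so a suitable power of it extends $\la$.
\end{proof}

\subsection{Twisting}
The following statement, and the first approximation $f$ in its proof, are due
to Linckelmann \cite[\S3]{Li16}. We correct $f$ by the classical averaging
argument that shows separable algebras to be rigid.

\begin{lem}   \label{lem:twist}
 If $\nu$ is a stable linear character of $D$, then $A$ has an $\cO$-algebra
 automorphism $\alpha$ with $\alpha(ui)=\nu(u)ui$ for all $u\in D$.
\end{lem}

\begin{proof}
Let $g$ run over representatives of $G/D$. The element
$\sum gi\otimes ig^{-1}$ of $Bi\otimes_{\cO D}iB$ does not depend on their
choice, so it commutes with $G$, and hence with $B$. By Lemma~\ref{lem:trace}
we may put $x_g=c^{-1}igi$ and $y_g=ig^{-1}i$, and then
\begin{equation}   \label{eq:sep}
 \sum x_gy_g=i,\qquad
 \sum bx_g\otimes y_g=\sum x_g\otimes y_gb\ \text{ in }A\otimes_{\cO D}A
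 \quad(b\in A).
\end{equation}

Call an $\cO$-linear map $f:A\to A$ \emph{twisted} if
$f(uav)=\nu(uv)\,uf(a)v$ for all $u,v\in D$ and $a\in A$. Pick one $y$ in each
$D\times D$-orbit on $Y$ and set $f(uyv)=\nu(uv)\,uyv$. By (F3) and the
stability of $\nu$, this is a well-defined twisted map. The values of $\nu$ are
roots of unity of $p$-power order, so $f\equiv\id\pmod\pi$. In particular $f$
is multiplicative modulo~$\pi$.

Now let $f\equiv\id\pmod\pi$ be any twisted map whose error
$\eps(a,b)=f(ab)-f(a)f(b)$ takes values in $\pi^nA$, where $n\ge1$. Put
$$h(a)=\sum\eps(a,x_g)f(y_g)\in\pi^nA.$$
For $u\in D$ we have $\eps(a,xu)f(y)=\eps(a,x)f(uy)$, so \eqref{eq:sep} yields
\begin{equation}   \label{eq:move}
 \sum\eps(a,bx_g)f(y_g)=\sum\eps(a,x_g)f(y_gb)\qquad(a,b\in A).
\end{equation}
Moreover $\eps(uav,x)=\nu(u)\,u\,\eps(a,vx)$ for $u,v\in D$, and so
\eqref{eq:move} with $b=vi$ shows that $h$ is twisted. Next, we have
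$$\eps(ab,x)+\eps(a,b)f(x)=\eps(a,bx)+f(a)\eps(b,x),$$
both sides being $f(abx)-f(a)f(b)f(x)$. Take $x=x_g$, multiply on the right by
$f(y_g)$ and sum over $g$. By \eqref{eq:sep}, \eqref{eq:move} and
$f\equiv\id\pmod\pi$, the result is
$$h(ab)+\eps(a,b)\equiv h(a)f(b)+f(a)h(b)\pmod{\pi^{n+1}A}.$$
As $h(a)h(b)\in\pi^{n+1}A$, this says that the twisted map $f+h$ is
multiplicative modulo $\pi^{n+1}$.

Iterating and passing to the limit, we obtain a multiplicative twisted map
$\alpha\equiv\id\pmod\pi$. It is bijective by Nakayama's lemma. Hence
$\alpha(i)=i$, and so $\alpha(ui)=\nu(u)ui$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Since $B$ is a non-zero free $\cO Z$-module, $\Irr(B|\la)$ is non-empty. Let
$V_\chi$ be a $KG$-module affording $\chi\in\Irr(B)$. Then
$$K\otimes_\cO A\cong\prod_{\chi\in\Irr(B)}\End_K(iV_\chi).$$
By Lemma~\ref{lem:trace} the $iV_\chi$ are non-zero, so they are precisely the
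simple modules of this algebra, and $\dim iV_\chi=\chi(i)$ determines the
height of $\chi$. Also, $\chi$ lies over $\la$ exactly when $Z$ acts on
$iV_\chi$ through $\la$.

If $\chi\in\Irr_0(B|\la)$, then the $KD$-module $iV_\chi$ has dimension prime
to $p$. It therefore has a linear constituent, and this extends $\la$.

Suppose now that $\la$ extends to $\mu\in\Irr(D)$. We first arrange that $Z$ is
a direct factor of $D$. Let $C=\mu(D)$, with inclusion $\iota:C\to K^\times$.
Replace $G$, $D$ and $Z$ by their direct products with $C$, and $B$, $\la$ and
$\mu$ by $B\otimes\cO C$, $\la\times\iota$ and $\mu\times\iota$. Then factor
out the kernel of the new $\la$, using \cite[Thm.~9.10]{Na}. Neither step
changes $|G:D|$ or the lists of degrees in $\Irr(B|1_Z)$ and $\Irr(B|\la)$.
Now $\mu$ maps $Z$ isomorphically onto $\mu(D)$, so $D=\ker(\mu)\times Z$.

Lemmas~\ref{lem:stable} and~\ref{lem:twist} give an automorphism $\alpha$ of
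$A$ with $\alpha(zi)=\la(z)zi$ for $z\in Z$. Composition with $\alpha$ permutes
the simple $K\otimes_\cO A$-modules and preserves their dimensions. It carries
those on which $Z$ acts trivially onto those on which $Z$ acts through $\la$.
This is the required bijection.
\end{proof}

\section{Brauer's conjecture and Conjecture~A} \label{sec:cases}

By \cite[Thm.~9.10]{Na}, $\Irr(B|1_Z)$ is the set of irreducible characters of
a single block $\bar B$ of $G/Z$, with defect group $D/Z$. In particular these
characters have the same heights in $\bar B$ as in $B$.

\begin{cor}   \label{cor:reduction}
 Either direction of Brauer's Height Zero Conjecture for $\bar B$ implies the
 same direction of Conjecture~A for $B$, $Z$ and $\la$.
\end{cor}

\begin{proof}
We apply Theorem~C. If $\la$ does not extend to $D$, both conditions in
Conjecture~A fail. If it does, then $\Irr(B|\la)=\Irr_0(B|\la)$ holds exactly
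when all characters in $\Irr(\bar B)$ have height zero, while the other
condition says that $\bar B$ has abelian defect groups.
\end{proof}

\begin{proof}[Proof of Theorem~B]
In a block with abelian defect groups all irreducible characters have height
zero \cite{KM13}, so Corollary~\ref{cor:reduction} gives~(a). For (b) and~(c)
we need the converse for $\bar B$. If $G$ is $p$-solvable or quasi-simple, then
so is $G/Z$, and the converse is the main result of \cite{GW} or \cite{KM17},
respectively. If $B$ is nilpotent, then so is $\bar B$ \cite{Wa}. By
\cite[Thm.~1.2]{BP} the character degrees of $\bar B$ are then a fixed multiple
of those of $D/Z$, so all heights are zero only if $D/Z$ is abelian.
\end{proof}

Brauer's conjecture has since been established for all blocks
\cite{MNST,Ru}. We have not used this, but together with
Corollary~\ref{cor:reduction}, or with \cite{Sa}, it gives Conjecture~A for
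all finite groups.

\begin{thebibliography}{99}

\bibitem{AKO}
{\sc M. Aschbacher, R. Kessar, B. Oliver}, \emph{Fusion Systems in Algebra and
  Topology}. London Math. Soc. Lecture Note Series, 391. Cambridge University
  Press, Cambridge, 2011.

\bibitem{BLO}
{\sc C. Broto, R. Levi, B. Oliver}, The homotopy theory of fusion systems.
  \emph{J. Amer. Math. Soc. \bf16} (2003), 779--856.

\bibitem{BPa}
{\sc M. Brou\'e, L. Puig}, Characters and local structure in $G$-algebras.
  \emph{J. Algebra \bf63} (1980), 306--317.

\bibitem{BP}
{\sc M. Brou\'e, L. Puig}, A Frobenius theorem for blocks. \emph{Invent.
  Math. \bf56} (1980), 117--128.

\bibitem{DGMP}
{\sc A. D\'iaz, A. Glesser, N. Mazza, S. Park}, Control of transfer and weak
  closure in fusion systems. \emph{J. Algebra \bf323} (2010), 382--392.

\bibitem{GW}
{\sc D. Gluck, T. R. Wolf}, Brauer's height conjecture for $p$-solvable groups.
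  \emph{Trans. Amer. Math. Soc. \bf282} (1984), 137--152.

\bibitem{KL}
{\sc R. Kessar, M. Linckelmann}, Dade's ordinary conjecture implies the
  Alperin--McKay conjecture. arXiv:1802.05367.

\bibitem{KM13}
{\sc R. Kessar, G. Malle}, Quasi-isolated blocks and Brauer's height zero
  conjecture. \emph{Ann. of Math. (2) \bf178} (2013), 321--384.

\bibitem{KM17}
{\sc R. Kessar, G. Malle}, Brauer's height zero conjecture for quasi-simple
  groups. \emph{J. Algebra \bf475} (2017), 43--60.

\bibitem{Li16}
{\sc M. Linckelmann}, On automorphisms and focal subgroups of blocks.
  arXiv:1612.07739.

\bibitem{Li18}
{\sc M. Linckelmann}, \emph{The Block Theory of Finite Group Algebras,
  Vol.~II}. London Math. Soc. Student Texts, 92. Cambridge University Press,
  Cambridge, 2018.

\bibitem{MN}
{\sc G. Malle, G. Navarro}, The Projective Height Zero Conjecture.
  arXiv:1712.08331.

\bibitem{MNST}
{\sc G. Malle, G. Navarro, A. A. Schaeffer Fry, P. H. Tiep}, Brauer's Height
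  Zero Conjecture. \emph{Ann. of Math. (2) \bf200} (2024), 557--608.

\bibitem{Mu}
{\sc M. Murai}, Block induction, normal subgroups and characters of height
  zero. \emph{Osaka J. Math. \bf31} (1994), 9--25.

\bibitem{Na}
{\sc G. Navarro}, \emph{Characters and Blocks of Finite Groups}. London Math.
  Soc. Lecture Note Series, 250. Cambridge University Press, Cambridge, 1998.

\bibitem{PP}
{\sc C. Picaronny, L. Puig}, Quelques remarques sur un th\`eme de Kn\"orr.
  \emph{J. Algebra \bf109} (1987), 69--73.

\bibitem{Re}
{\sc S. P. Reeh}, The abelian monoid of fusion-stable finite sets is free.
  arXiv:1302.4628.

\bibitem{Ru}
{\sc L. Ruhstorfer}, The Alperin--McKay conjecture for the prime~2.
  arXiv:2204.06373.

\bibitem{Sa}
{\sc B. Sambale}, On the projective height zero conjecture. arXiv:1801.04272.

\bibitem{Wa}
{\sc A. Watanabe}, On nilpotent blocks of finite groups. \emph{J. Algebra
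  \bf163} (1994), 128--134.

\end{thebibliography}
\end{document}
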